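\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\BC}{{\rm BC}}
\newcommand{\oc}{\overline{c}}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler pairs of small Bott-Chern complexity]{Non-projective K\"ahler pairs of small Bott-Chern complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a non-projective compact K\"ahler log canonical pair with $-(K_X+B)$ nef. We show, with no factoriality assumption, that its Bott-Chern complexity is at least three. When $X$ is not Moishezon, we describe up to isomorphism the pairs of Bott-Chern complexity less than four: they are flat toric bundles over K3 surfaces with singularities of total Milnor number $19$. We also find the optimal lower bound for each dimension of the base of the MRC fibration. The main tool is a version of the toric criterion of Brown, McKernan, Svaldi, and Zong relative to the MRC fibration.
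\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If $(X,B)$ is a $\qq$-factorial projective log canonical pair and $-(K_X+B)$ is nef, then the sum $|B|$ of the coefficients of $B$ is at most $\dim X+\rho(X)$. The difference is called the complexity, and $X$ is toric if it is less than one~\cite{BMSZ18}. The next values of the complexity are studied in~\cite{ELY25,MY25}.

Hacon, Moraga, and Y\'a\~nez~\cite{HMY25} carried this invariant over to compact K\"ahler varieties. For $\qq$-factorial $X$, their \emph{Bott-Chern complexity} is
\[
c_\BC(X,B)=\dim X+h^{1,1}_\BC(X)-|B|;
\]
see Definition~\ref{def:comp} for the general case. They prove that $c_\BC(X,B)\geq 3$ when $X$ is strongly $\qq$-factorial and not projective. If equality holds, they find a bimeromorphic model of $X$ that maps onto a singular K3 surface with toric general fiber.

Our first theorem removes the factoriality assumption from this bound. It also replaces the bimeromorphic description at the value three by a biregular characterization of the whole range below four.

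\begin{theorem}\label{thm:main}
Let $X$ be a non-projective compact K\"ahler variety and let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef.
\begin{enumerate}
\item We have $c_\BC(X,B)\geq 3$.
\item Assume that $X$ is $\qq$-factorial, or has rational singularities in codimension two, or is not Moishezon. Then $c_\BC(X,B)<4$ if and only if
\begin{equation}\label{eq:quot}
(X,B)\simeq (\wt W\times F,\ \wt W\times B_F)/G,
\end{equation}
where $G$ acts diagonally and
\begin{enumerate}
\item[(a)] $F$ is a $\qq$-factorial projective toric variety, $G$ is a finite subgroup of its torus preserving $B_F$, and $|B|>\dim F+\rho(F)-1$;
\item[(b)] $G$ acts freely in codimension one on the normal variety $\wt W$;
\item[(c)] $W=\wt W/G$ is a non-projective K3 surface with Du Val singularities of total Milnor number $19$.
\end{enumerate}
In this case, $c_\BC(X,B)=3+\dim F+\rho(F)-|B|$.
\end{enumerate}
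\end{theorem}

\begin{remark}
In (2), the MRC fibration is a morphism on $X$ itself, and $X\simeq W\times F$ if $H_1(W_{\rm reg},\mathbb Z)=0$. The assumption in (2) cannot be dropped: Example~\ref{ex:moi} is a non-projective K\"ahler surface of Bott-Chern complexity three that is bimeromorphic to a ruled surface. We do not classify these Moishezon exceptions.
\end{remark}

Theorem~\ref{thm:main} is the first case of the following statement, in which K3 surfaces give way to symplectic varieties.

\begin{theorem}\label{thm:all-d}
Let $(X,B)$ be as in Theorem~\ref{thm:main}, and let $d$ be the dimension of the base of the MRC fibration of a resolution of $X$.
\begin{enumerate}
\item If $X$ is not Moishezon, then $d\geq 2$ and
\[
c_\BC(X,B)\geq 2\lceil d/2\rceil+1.
\]
Equality is attained for all values $\dim X\geq d\geq 2$.
\item If $X$ is not Moishezon, then $c_\BC(X,B)<d+2$ if and only if \eqref{eq:quot} holds with {\rm (a)} and {\rm (b)}, and $W=\wt W/G$ is a non-projective primitive symplectic variety with $h^{1,1}_\BC(W)=1$.
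\item If $X$ is Moishezon, then its locus of non-rational singularities is not empty, and $c_\BC(X,B)\geq \operatorname{codim}C+1$ for every irreducible component $C$ of this locus.
\end{enumerate}
\end{theorem}

The threshold $d+2$ is optimal for every even $d$ (Example~\ref{ex:sharp}). The first two parts come from a theorem on the fine complexity $\oc(X,B)$. The inequality $\oc(X,B)\geq d$ is proved in~\cite{HMY25} for strongly $\qq$-factorial varieties. We determine all the pairs that come within less than one of this bound. The flat toric bundles $W\times_\tau F$ are introduced in Definition~\ref{def:flat}.

\begin{theorem}\label{thm:fine}
Let $X$ be a compact K\"ahler variety, let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef, and let $d$ be as above. Then $\oc(X,B)\geq d$. Moreover, $\oc(X,B)<d+1$ if and only if
\[
(X,B)\simeq W\times_\tau(F,B_F),
\]
where $W$ is a compact K\"ahler variety with canonical singularities and $K_W\sim_\qq 0$, $F$ is a projective toric variety, and $B_F$ has a decomposition into $\tau$-invariant divisors of fine complexity less than one.
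\end{theorem}

For projective $X$ and $d=0$, this is the toric criterion of~\cite{BMSZ18}, which we use on the general fiber. For K\"ahler generalized klt Calabi--Yau pairs, the MRC fibration becomes locally constant on a quasi-\'etale cover~\cite{MWWZ25}, but this fails for log canonical pairs~\cite{BFPT24}. The closest log canonical results that we know are those of Zhu~\cite{Zhu26}. He describes projective Calabi--Yau pairs whose quasi-Albanese map is proper in codimension one or generically finite, in terms of toric compactifications of semi-abelian varieties. We do not use these structure theorems.

The proof of Theorem~\ref{thm:fine} starts as in~\cite{HMY25}, from the results of~\cite{CH24,HP24,Ou25}. The new step is to spread the whole toric boundary of the general fiber over the total space. The one toric divisor that may be missing from $B$ is obtained by differentiating a component of $B$. The same computation rules out degenerations in codimension one and produces a global torus action. Theorem~\ref{thm:all-d}.(3) is proved separately, using the connectedness principle of~\cite{Bir24,FS23}.

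\section{Preliminaries}

Varieties are reduced and irreducible complex spaces. Pairs are normal and have rational coefficients, and we use the terminology of~\cite{KM98}. We write $n=\dim X$.

\subsection{K\"ahler varieties}
This subsection collects some facts on classes and divisors. Let $X$ be a normal compact K\"ahler variety with a K\"ahler class $\omega$ and a projective resolution $p\colon\wt X\to X$. By definition, $H^{1,1}_\BC(X)=H^1(X,\mathcal H_X)$, where $\mathcal H_X$ is the sheaf of real parts of holomorphic functions. This space embeds in $H^2(X,\rr)$ if $X$ has rational singularities~\cite[\S3]{HP16}. The K\"ahler classes form an open cone, and a line bundle whose class is K\"ahler is ample~\cite{Gra62}.

For an $\rr$-divisor $G$, we write $G\equiv0$ if its class in $H_{2n-2}(X,\rr)$ vanishes. Equivalently, $p^{-1}_*G$ is cohomologous to an exceptional divisor. If $G$ is $\rr$-Cartier, this means that $c_1(p^*G)=0$, by the negativity lemma. We use the same notation for $\qq$-line bundles.

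\begin{lemma}\label{lem:basic}
In this setting, the following hold.
\begin{enumerate}
\item The map $p^*$ is injective on $H^{1,1}_\BC(X)$. In particular, if $G\equiv 0$ and $eG$ is Cartier, then there is a function $\ell_G$ on $X$, unique up to a constant, which is locally $\frac1e\log|h|$ for an equation $h$ of $eG$.
\item A pseudo-effective class $\gamma$ on $\wt X$ with $\gamma\cdot p^*\omega^{n-1}=0$ is the class of an effective exceptional $\rr$-divisor.
\item If $X$ is Moishezon, and is $\qq$-factorial or has rational singularities, then $X$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A pluriharmonic function near a fiber of $p$ is constant on the fiber. Its local conjugates can be normalized to vanish on the fiber, and then they glue. So $p_*\mathcal H_{\wt X}=\mathcal H_X$, and the Leray spectral sequence gives the injectivity.

(2) A positive current in $\gamma$ vanishes on the Zariski open set where $p$ is an isomorphism, and the support theorem applies.

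(3) For rational singularities, see~\cite{Nam02}. Let $X$ be $\qq$-factorial. As $\wt X$ is projective, some $\rr$-divisor $H$ has the same degree as $p^*\omega$ on all curves. By the negativity lemma, $H=p^*p_*H$. If $A$ is a $\qq$-divisor close to $p_*H$, then $A$ has the same degree on all curves as the K\"ahler class $\omega+A-p_*H$. By Lelong's inequality, there is $\epsilon>0$ with $A\cdot C\geq\epsilon\operatorname{mult}_xC$ for all curves $C$ and points $x$. Seshadri's criterion for Moishezon spaces~\cite{Kol21} shows that $A$ is ample.
\end{proof}

A compact K\"ahler log canonical pair $(X,B)$ has a projective dlt modification $(Y,B_Y)$ with $Y$ K\"ahler and \emph{strongly $\qq$-factorial}, that is, every reflexive sheaf of rank one is a $\qq$-line bundle. It is obtained from a log resolution by the relative MMP of~\cite{DHP24,Fuj22}, cf.~\cite[Theorem 1.6]{HP24}. It can be chosen to extract any given log canonical place.

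A compact K\"ahler variety $W$ with rational singularities is \emph{primitive symplectic} if $H^1(W,\mathcal O_W)=0$ and $H^0(W_{\rm reg},\Omega^2)$ is spanned by a symplectic form.

\subsection{Maximally rationally connected fibration}\label{sub:mrc}
This subsection contains the positivity statement that we need. Let $Y$ be a strongly $\qq$-factorial compact K\"ahler klt variety. Its MRC fibration $\phi\colon Y\dashrightarrow Z$ is almost holomorphic, and the general fiber $F$ is projective and rationally connected~\cite[\S2.2]{HMY25}. We take $Z$ to be a K\"ahler manifold. It is not uniruled, so $K_Z$ is pseudo-effective~\cite{Ou25}. Let $p\colon\wt Y\to Y$ be a projective log resolution such that $\wt\phi=\phi\circ p$ is holomorphic. Then $\wt\phi$ is projective~\cite[Theorem 1.1]{CH24}.

We put $\phi^*K_Z=(p_*\wt\phi^*K_Z)^{**}$. We fix a K\"ahler class $\omega_Y$ and write $\deg L=L\cdot\omega_Y^{\dim Y-1}$. The next lemma is the argument of~\cite[\S3]{HMY25}.

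\begin{lemma}\label{lem:pos}
Let $(Y,\Delta)$ be log canonical, and let $M$ be a nef $\qq$-line bundle with $(K_Y+\Delta+M)|_F\equiv0$. Then
\[
\deg(K_Y+\Delta+M)\geq\deg\phi^*K_Z\geq0.
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is a log resolution of $(Y,\Delta)$. Write $K_{\wt Y}+\wt\Delta=p^*(K_Y+\Delta)+E$, with $(\wt Y,\wt\Delta)$ log canonical and $E\geq 0$ exceptional. On a general fiber of the projective morphism $\wt\phi$, the divisor $K_{\wt Y}+\wt\Delta+p^*M$ is $\qq$-linearly equivalent to an effective divisor, namely the restriction of $E$. In this situation, \cite[Theorem 2.2]{HP24} states that $K_{\wt Y/Z}+\wt\Delta+p^*M$ is pseudo-effective. We intersect this class and $\wt\phi^*K_Z$ with $p^*\omega_Y^{\dim Y-1}$.
\end{proof}

\subsection{Complexity}
This subsection fixes the notions of complexity, following~\cite{BMSZ18,HMY25}.

\begin{definition}\label{def:comp}
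A \emph{decomposition} of $B$ is an expression $\Sigma=\sum b_jS_j\leq B$, where $b_j>0$ and the \emph{terms} $S_j$ are nonzero effective Weil divisors. Put $|\Sigma|=\sum b_j$, and let $\langle\Sigma\rangle$ be the span of the $S_j$ modulo $\equiv$. We set
\[
\oc(X,B;\Sigma)=n+\dim\langle\Sigma\rangle-|\Sigma|,\qquad
c_\BC(X,B;\Sigma)=n+h^{1,1}_\BC(X)-|\Sigma|.
\]
The \emph{fine complexity} $\oc(X,B)$ is the infimum of the first number over all decompositions. The \emph{Bott-Chern complexity} $c_\BC(X,B)$ is the infimum of the second over the decompositions with $\qq$-Cartier terms.
\end{definition}

If $X$ is not projective, then Cartier divisors do not span $H^{1,1}_\BC(X)$, because the K\"ahler cone is open. So in this case every decomposition with $\qq$-Cartier terms satisfies
\begin{equation}\label{eq:plusone}
c_\BC(X,B;\Sigma)\geq\oc(X,B;\Sigma)+1.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{BMSZ18}}]\label{thm:bmsz}
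Let $(F,B_F)$ be a projective log canonical pair with $-(K_F+B_F)$ nef, and let $\Sigma$ be a decomposition of $B_F$. Then $\oc(F,B_F;\Sigma)\geq0$. If $\oc(F,B_F;\Sigma)<1$, then $F$ has a toric structure for which all but at most one of the toric prime divisors are terms of $\Sigma$. In particular, the terms of $\Sigma$ then span ${\rm Cl}(F)_\qq$.
\end{theorem}

\begin{lemma}\label{lem:dlt}
Let $(Y,B_Y)\to(X,B)$ be a dlt modification, and let $\Sigma$ be a decomposition of $B$. There is a decomposition $\Sigma_Y$ of $B_Y$ with $\oc(Y,B_Y;\Sigma_Y)\leq\oc(X,B;\Sigma)$ which has every component of $\lfloor B_Y\rfloor$ as a term.
\end{lemma}

\begin{proof}
Take the strict transform of $\Sigma$ and add each exceptional divisor with coefficient one. This does not increase the complexity. Let $\sum b_jS_j$ be the result, and let $E_1,\dots,E_s$ be the components of $\lfloor B_Y\rfloor$.

Let $J$ index the terms supported on $\lfloor B_Y\rfloor$. They span a subspace of $\bigoplus\rr E_i$, say of dimension $e$, and the projection to some $e$ of the coordinates is injective on it. Each $S_j$ with $j\in J$ contains one of these $e$ divisors, so $\sum_{j\in J}b_j\leq e$. Now delete the $E_i$ from all the terms, and add each $E_i$ as a term with coefficient one. The sum of the coefficients grows by at least $s-e$, and the dimension of the span by at most $s-e$.
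\end{proof}

\subsection{Flat toric bundles}
This subsection describes the varieties that occur in Theorem~\ref{thm:fine}. Let $F$ be a projective toric variety of dimension $m$, with torus $T$ and compact torus $T_c\subset T$.

\begin{definition}\label{def:flat}
Let $W$ be a normal compact variety, and let $\tau\colon\pi_1(W_{\rm reg})\to T_c$ be a homomorphism. We call $\tau$ \emph{locally finite} if $W$ is covered by connected open sets $U$ such that $\tau(\pi_1(U_{\rm reg}))$ lies in a finite group $G\subset T_c$. In that case, let $\wt U\to U$ be the normal $G$-cover, \'etale over $U_{\rm reg}$, defined by $\tau$. The quotients $(\wt U\times F)/G$ glue to the \emph{flat toric bundle} $f\colon W\times_\tau F\to W$.

A $\tau$-invariant divisor $B_F$ on $F$ induces a divisor on $W\times_\tau F$, and we write $W\times_\tau(F,B_F)$ for the resulting pair. The $T$-fixed points of $F$ induce the \emph{fixed sections} of $f$.
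\end{definition}

A power of a locally finite $\tau$ factors through $H_1(W,\mathbb Z)$ modulo torsion. Hence
\begin{equation}\label{eq:power}
\tau^e\in\exp H^1(W,\operatorname{Lie}T_c)\quad\text{for some }e\geq1.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $W$ be a compact K\"ahler klt variety and $X=W\times_\tau F$. Let $D_i$ be the divisors induced by the toric prime divisors of $F$.
\begin{enumerate}
\item The morphism $f$ is projective, $X$ is K\"ahler with rational singularities, and $K_X+\sum D_i\sim_\qq f^*K_W$.
\item A $\tau$-invariant divisor on $F$ is $\equiv0$ if and only if the induced divisor is $\equiv0$.
\item If $A=\sum a_iD_i$ restricts to a nef $\rr$-Cartier divisor on $F$, then $A$ is nef.
\item Assume that $F$ is $\qq$-factorial, and let $\mathcal D\simeq N^1(F)$ be the span of the classes of the $D_i$. Then $H^2(X,\rr)=f^*H^2(W,\rr)\oplus\mathcal D$, and likewise for $H^{1,1}_\BC$. Every $A\in\mathcal D$ is trivial on the fixed sections and satisfies $A^{m+1}=0$.
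\end{enumerate}
\end{lemma}

\begin{proof}
(1) An ample toric divisor induces an $f$-ample divisor. The rest follows from the local description and the invariance of the logarithmic volume form of $T$.

(2) We may work with integral divisors. If the divisor is $\equiv0$ on $F$, then a multiple of it is $\dv(h)$. The function $|h|$ is $\tau$-invariant because $T_c$ is compact. So $\log|h|$ is defined on $f^{-1}(W_{\rm reg})$, whose complement has codimension at least two, and the induced divisor is $\equiv 0$. The converse follows by restriction.

(3) We may assume that $A$ is rational. For $e$ divisible, the functions $|t^\mu|^2$ attached to the vertices $\mu$ of the polytope of $eA|_F$ are $T_c$-invariant. Their sum defines a smooth semipositive metric on $eA$.

(4) The fibers of $f$ are quotients of $F$ by finite subgroups of $T$. So $R^1f_*\rr=0$, and $R^2f_*\rr$ is the constant sheaf spanned by the $D_i$. This gives the decomposition of $H^2$. By (2), the $D_i$ satisfy the linear and monomial relations that present $H^*(F,\rr)$. Hence $A^{m+1}=0$, and $A$ can be moved off any fixed section. Restricting to a fixed section gives the decomposition of $H^{1,1}_\BC$.
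\end{proof}

In particular, if $K_W\sim_\qq0$ and $(F,B_F)$ is log canonical with $-(K_F+B_F)$ nef, then $W\times_\tau(F,B_F)$ satisfies the assumptions of Theorem~\ref{thm:fine}.

\section{The fine complexity}

This section is devoted to the structure theorem for the fine complexity. We work on a dlt modification and return to $X$ in the last step.

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Suppose first that $(X,B)=W\times_\tau(F,B_F)$, with $W$ canonical and $K_W\sim_\qq0$. Then $W$ is not uniruled, so $d=\dim W$. Decompositions $\Sigma$ of $B$ correspond to decompositions $\Sigma_F$ of $B_F$ with invariant terms. By Lemma~\ref{lem:flat}.(2),
\begin{equation}\label{eq:add}
\oc(X,B;\Sigma)=d+\oc(F,B_F;\Sigma_F).
\end{equation}
It remains to prove that $\oc(X,B)\geq d$ in general, and that $(X,B)$ is such a bundle if $\oc(X,B)<d+1$.

Take a decomposition of $B$ and a strongly $\qq$-factorial dlt modification $\pi\colon(Y,B_Y)\to(X,B)$. Let $\Sigma=\sum b_jS_j$ be the decomposition of $B_Y$ given by Lemma~\ref{lem:dlt}. We use the notation of \S\ref{sub:mrc} and put $M=-(K_Y+B_Y)$.

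\medskip
\noindent\emph{Step 1: The general fiber.}
Write $B_Y=B^h+B^v$ for the horizontal and vertical parts over $Z$. Lemma~\ref{lem:pos} with $\Delta=B^h$ gives $\deg B^v\leq0$, so $B^v=0$. Hence $\Sigma$ restricts to a decomposition $\Sigma_F$ on the general fiber, and
\[
\oc(Y,B_Y;\Sigma)=d+\oc(F,B_F;\Sigma_F)+\dim\ker\bigl(\langle\Sigma\rangle\to N^1(F)\bigr).
\]
Theorem~\ref{thm:bmsz} gives $\oc(X,B)\geq d$.

From now on, assume that $\oc(Y,B_Y;\Sigma)<d+1$. Then $\oc(F,B_F;\Sigma_F)<1$, and
\begin{equation}\label{eq:inj}
\langle\Sigma\rangle\to N^1(F)\ \text{ is an isomorphism.}
\end{equation}
Let $m=\dim F$. If $m=0$, then $B_Y=0$, $-K_Y$ is nef, and $\deg K_Y\geq0$ by Lemma~\ref{lem:pos}. So $K_Y\equiv0$ by Lemma~\ref{lem:basic}.(2), and we go to Step 6 with $W=Y$ and $D=0$. Assume that $m>0$.

\medskip
\noindent\emph{Step 2: A monic term.}
By Theorem~\ref{thm:bmsz}, $F$ is toric. Its fan is simplicial, as the terms of $\Sigma_F$ are $\qq$-Cartier. Let $v_0,\dots,v_q$ be the primitive generators of the rays, and let $x_0,\dots,x_q$ be the Cox coordinates. We number them so that, for $i\geq1$, the divisor $\{x_i=0\}$ is the restriction of a term $D_i$ of $\Sigma$. Since $q=m+\rho(F)-1$, we have $|\Sigma|>q$.

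Let $w$ be the order of vanishing along the axis $x_1=\dots=x_q=0$, applied to equations of divisors on $F$. We claim that $w(S_j|_F)=0$ for some $j$. The nef divisor $-(K_F+B_F)$ is semiample, so there is a log canonical pair $(F,\Delta)$ with $\Delta\geq B_F$ and $K_F+\Delta\sim_\qq0$. Write $\Delta=\sum_{i=0}^q\{x_i=0\}+\frac1e\dv(h)$. On rational functions of $F$, the valuation $w$ is the toric valuation given by $v_1+\dots+v_q$, which may be trivial. Its log discrepancy with respect to $(F,\Delta)$ is $-w(h)/e=q-w(\Delta)$. Thus
\[
\sum b_jw(S_j|_F)\leq w(\Delta)\leq q<\sum b_j,
\]
which proves the claim.

So there is a term $S$ of $\Sigma$ such that $S|_F$ has an equation
\[
g=x_0^k+g_1x_0^{k-1}+\dots+g_k,\qquad k\geq 1,\quad g_i\in\mathbb C[x_1,\dots,x_q].
\]
The substitution $x_0\mapsto x_0-g_1/k$ is an automorphism of $F$ preserving each $D_i|_F$. After changing the toric structure, we may therefore assume that $g_1=0$.

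The fan, the integer $k$, and the terms $D_1,\dots,D_q,S$ range over a countable set. By Baire's theorem, they are the same for all the fibers over a non-meagre subset of $Z$. We call these fibers \emph{marked}, and we freely discard meagre sets of them. Their union is Zariski dense, so identities between meromorphic tensors can be checked on them. Note that $D_1,\dots,D_q$ are prime, since they are horizontal and have prime restrictions.

\medskip
\noindent\emph{Step 3: The missing toric divisor.}
Choose a basis $\mu_1,\dots,\mu_m$ of the character lattice with $\langle\mu_1,v_0\rangle=1$ and $\langle\mu_j,v_0\rangle=0$ for $j\geq2$. Let $t_1,\dots,t_m$ be the corresponding coordinates on $T$, and put
\[
H_j=\sum_{i\geq1}\langle\mu_j,v_i\rangle D_i,\qquad D'=\sum_{i\geq1}D_i.
\]
On a marked fiber, $H_j$ restricts to $\dv(t_j)$ for $j\geq2$, and $S+kH_1$ restricts to the divisor of
\[
P=g\cdot(t_1/x_0)^k=t_1^k+c_2t_1^{k-2}+\dots+c_k,\qquad c_i\in\mathbb C[t_2^{\pm1},\dots,t_m^{\pm1}].
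\]
By \eqref{eq:inj}, we have $H_j\equiv0$ for $j\geq2$, and $S+kH_1\equiv0$. We apply Lemma~\ref{lem:basic}.(1). For $j\geq2$, the closed logarithmic form $\theta_j=2\partial\ell_{H_j}$ restricts to $d\log t_j$. Put $\eta=\theta_2\wedge\dots\wedge\theta_m$. Let $\chi$ be the multivalued meromorphic function with $\log|\chi|=\ell_{S+kH_1}$. Its branches differ by constant factors, and on a marked fiber they are constant multiples of $P$.

For $0\leq j\leq k-1$, we construct a horizontal divisor $G_j$ on $Y$ that restricts to $\dv(\partial^jP/\partial t_1^j)$ on marked fibers. Take $G_0=S+kH_1$. Suppose that $G_j$ is given and $eG_j$ is Cartier. The line bundle $\mathcal O(-ep^*G_j)$ is trivial on marked fibers, so its direct image on $Z$ has rank one. Hence, over a small open set $U\subset Z$, there is a meromorphic function $h_j$ on $\wt\phi^{-1}(U)$ whose divisor is $ep^*G_j$ up to vertical divisors. It is unique up to a factor pulled back from $U$.

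Let $\omega_Z$ be a local generator of $K_Z$. The horizontal part of the divisor of $d\log h_j\wedge\eta\wedge\wt\phi^*\omega_Z$ is independent of the choices. So it defines a divisor on $\wt Y$, whose image on $Y$ we call $J_j$. On a marked fiber, $dt_1\wedge\eta$ has divisor $(H_1-D')|_F$. We may therefore take $G_{j+1}=J_j+G_j-H_1+D'$.

Since $\partial^{k-1}P/\partial t_1^{k-1}=k!\,t_1$, the divisor $D_0=G_{k-1}-H_1$ is prime and restricts to $\{x_0=0\}$. Put $D=D_0+D'$.

Let $\xi$ be the meromorphic vector field tangent to the fibers with $\xi h_{k-1}=eh_{k-1}$ and $\theta_j(\xi)=0$ for $j\geq2$. It is globally defined, and it restricts to $t_1\partial/\partial t_1$. The functions
\[
\psi_j=\chi^{-1}\,\xi(\xi-1)\cdots(\xi-j+1)\chi
\]
are single-valued and meromorphic on $Y$. Both $\psi_{k-1}$ and $\psi_k$ restrict to $k!\,t_1^k/P$, so they are equal. Put $u=(\psi_k\chi)^{1/k}$ and $\theta_1=d\log u$. On marked fibers, $u$ is a constant multiple of $t_1$. Hence $\xi u=u$, and
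\[
\dv(u)=D_0+H_1+V\equiv0
\]
for some vertical $\qq$-divisor $V$. The vector field $\partial_u=u^{-1}\xi$ satisfies $u^j\partial_u^j\chi=\psi_j\chi$. Thus
\begin{equation}\label{eq:der}
\partial_u^{\,k-1}\chi=u,\qquad \partial_u^{\,k}\chi=1.
\end{equation}

\medskip
\noindent\emph{Step 4: Vertical divisors.}
Put $\Omega=du\wedge\eta\wedge\phi^*\omega_Z$. For every function $h$, we have
\begin{equation}\label{eq:jac}
(\partial_uh)\,\Omega=dh\wedge\eta\wedge\phi^*\omega_Z.
\end{equation}
Let $Q\subset Y$ be a vertical prime divisor, and let $r_Q=\ord_Q\Omega\in\qq$. Near a general point of $Q$, the map $\phi$ and the form $\eta$ are holomorphic, and $\chi$ is a unit. As $Q$ is vertical, it has a local equation $s$ there, a power of which is pulled back from $Z$.

By \eqref{eq:jac}, $\delta=s^{r_Q}\partial_u$ is a holomorphic vector field with $\delta s=0$. By \eqref{eq:der}, the holomorphic function $\delta^k\chi$ equals $s^{kr_Q}$. Therefore $r_Q\geq0$. If $r_Q=0$, then $u=\delta^{k-1}\chi$ is holomorphic. It is not divisible by $s$, because $\delta u=1$ and $\delta s=0$. Hence $R=\sum r_QQ$ is effective, and $\supp V\subset\supp R$.

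The form $\theta_1\wedge\eta$ defines a meromorphic section of $K_Y-\phi^*K_Z$ with divisor $-D+R-V$. As $D_0+V\equiv-H_1$, we obtain
\begin{equation}\label{eq:K}
K_Y\equiv\phi^*K_Z+R+H_1-D'.
\end{equation}

The class $(\{B_Y\}+M)|_F$ lies in the effective cone of $F$, which is generated by the restrictions of $S,D_1,\dots,D_q$. Choose a non-negative rational combination $\Gamma$ of these terms with $\Gamma|_F\equiv(\{B_Y\}+M)|_F$. By \eqref{eq:K} and our choice of $\Sigma$, the class of $K_Y+\lfloor B_Y\rfloor+\Gamma-\phi^*K_Z-R$ lies in $\langle\Sigma\rangle$. It is trivial on $F$, so it vanishes by \eqref{eq:inj}.

For small rational $\epsilon>0$, the divisor $\Delta=B_Y+\epsilon(\{B_Y\}-\Gamma)$ is effective and $(Y,\Delta)$ is dlt. Moreover,
\[
K_Y+\Delta+(1+\epsilon)M=-\epsilon(K_Y+\lfloor B_Y\rfloor+\Gamma)\equiv-\epsilon(\phi^*K_Z+R).
\]
Lemma~\ref{lem:pos} now forces $R=0$ and $\deg\phi^*K_Z=0$. Hence $V=0$, and $\phi^*K_Z\equiv0$ by Lemma~\ref{lem:basic}.(2). We have proved the following.
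\begin{itemize}
\item $K_Y+D\equiv0$.
\item $\sum_{i\geq0}\langle\mu,v_i\rangle D_i\equiv0$ for every character $\mu$. We choose the associated functions $\ell_\mu$ to be linear in $\mu$.
\item Let $z_1,\dots,z_d$ be local coordinates on $Z$. The forms $\theta_j$ and $\phi^*dz_i$ are a basis of $\Omega^1_Y(\log D)$ on a smooth open set $Y^*$ whose complement has codimension at least two.
\end{itemize}

\medskip
\noindent\emph{Step 5: The torus action.}
Let $\xi_1,\dots,\xi_m$ be the vector fields tangent to the fibers and dual to $\theta_1,\dots,\theta_m$. They are holomorphic on $Y^*$, so they extend to $Y$ by normality. On marked fibers, they are the fields $t_j\partial/\partial t_j$. So they commute, and $\exp(2\pi i\xi_j)={\rm id}$. They generate a faithful action of $T$ on $Y$ that preserves $\phi$ and each $D_i$, and
\[
\ell_\mu(ty)=\ell_\mu(y)+\log|t^\mu|.
\]
The one-parameter subgroup $v_i$ fixes $D_i$ pointwise and has weight one in the normal direction, since this holds on marked fibers.

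Let $y\in Y$, let $I=\{i\mid y\in D_i\}$, and let $\lambda=\sum_{i\in I}v_i$. The subtorus generated by the $v_i$ with $i\in I$ fixes $y$. Linearizing its compact part, we embed a neighborhood of $y$ in a polydisc by eigenfunctions. The $v_i$-weight of a nonzero eigenfunction is its order along $D_i$, so it is non-negative. Hence $\lambda(t)$ preserves this neighborhood for $0<|t|\leq1$, and $y'\mapsto\lim_{t\to0}\lambda(t)y'$ is holomorphic on it.

These limits lie in $\bigcap_{i\in I}D_i$, because a Cartier multiple of $D_i$ has a local equation that is an eigenfunction of positive $\lambda$-weight. The general fibers of $\phi$ are compact and $T$-invariant. So $\bigcap_{i\in I}D_i$ meets an open set of them, hence dominates $Z$, and hence meets the marked fibers. It follows that the $v_i$ with $i\in I$ span a cone of the fan.

For a maximal cone $\sigma$, let $F_\sigma\subset F$ be the affine chart, and put
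\[
Y_\sigma=Y\setminus\bigcup_{v_i\notin\sigma}D_i,\qquad W_\sigma=\bigcap_{v_i\in\sigma}D_i,\qquad\lambda=\sum_{v_i\in\sigma}v_i.
\]
We have just seen that the $Y_\sigma$ cover $Y$ and that $W_\sigma\subset Y_\sigma$. The functions $\exp\ell_\mu$ with $\mu\in\sigma^\vee$ are continuous on $Y_\sigma$. Together they define a continuous equivariant map $Y\to F/T_c$. The preimage of $F_\sigma/T_c$ is $Y_\sigma$, and the preimage of its fixed point is $W_\sigma$. As $Y$ is compact, $\lambda(t)y$ approaches $W_\sigma$ for each $y\in Y_\sigma$ when $t\to0$. Thus
\[
r\colon Y_\sigma\to W_\sigma,\qquad r(y)=\lim_{t\to0}\lambda(t)y,
\]
is a holomorphic $T$-invariant retraction. In particular, $W_\sigma$ is a normal variety. The $T$-orbits in $Y\setminus D$ have dimension $m$, so a general fiber of $\phi$ meets $Y\setminus D$ in a single orbit. The same is then true for a general fiber of $r$.

Choose $e$ such that all the $eD_i$ are Cartier, and let $G\subset T$ be the $e$-torsion subgroup. Near a point of $W_\sigma$, we have $e\ell_{\mu_j}=\log|\chi_j|$, where $\chi_j$ is a meromorphic eigenfunction of weight $e\mu_j$. Using $\lambda$, we extend $\chi_j$ to $r^{-1}(U)$, for a small neighborhood $U\subset W_\sigma$ of that point. We get an equivariant holomorphic map
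\[
\Psi=(r,\chi_1,\dots,\chi_m)\colon r^{-1}(U)\to U\times F_\sigma/G.
\]
It is proper, because $Y_\sigma\to F_\sigma/T_c$ is proper. It is finite, because $\lambda(t)$ moves any of its fibers into a Stein neighborhood of a point of $U$.

Let $\wt U=\Psi^{-1}(U\times\{1\})$. By equivariance,
\begin{equation}\label{eq:slice}
r^{-1}(U)\setminus D\simeq(\wt U\times T)/G.
\end{equation}
So $\wt U$ is normal. The map $\wt U/G\to U$ is finite and bimeromorphic, hence an isomorphism. If $\gamma\in G$ fixes a point of $Y^*\setminus D$, then it acts trivially on the cotangent space there, since it preserves the forms $\theta_j$ and $\phi^*dz_i$. So $\gamma=1$. Thus $G$ acts on $\wt U$ freely in codimension one, and $\wt U\to U$ is \'etale over $U_{\rm reg}$ by purity.

It follows that each $W_\sigma$ is the quotient $W=(Y\setminus D)/T$. Over $W_{\rm reg}$, the local trivializations given by \eqref{eq:slice} differ by constants in $T_c$, because the $|\chi_j|$ are global. Hence $Y\setminus D\simeq W\times_\tau T$ for a locally finite $\tau$. Finally, $r^{-1}(U)$ and $(\wt U\times F_\sigma)/G$ are normal finite covers of $U\times F_\sigma/G$ that agree over a dense Zariski open set. So they are isomorphic, and we conclude that
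\[
Y\simeq W\times_\tau F.
\]

\medskip
\noindent\emph{Step 6: The base and the boundary.}
The variety $W$ is K\"ahler, as it embeds in $Y$, and it is klt by \eqref{eq:slice}. Since $K_Y+D\equiv0$, we have $K_W\equiv0$. A numerically trivial canonical class on a compact K\"ahler klt variety is torsion~\cite[Corollary 1.18]{CGP23}, so $K_W\sim_\qq0$. A resolution of $W$ is bimeromorphic to $Z$, so its canonical class is pseudo-effective. By Lemma~\ref{lem:basic}.(2), the discrepancies of $W$ are non-negative.

Let $E$ be a component of $B_Y$, and let $f\colon Y\to W$ be the projection. Locally over $W_{\rm reg}$, the divisor $E$ has a homogeneous equation $\sum_\alpha s_\alpha x^\alpha$ with holomorphic coefficients. Suppose that $s_\alpha\neq0$, and let $Q_E$ be the closure in $W$ of its divisor of zeros. Dividing the equation by $s_\alpha x^\alpha$ gives a global meromorphic function, so $E\sim\sum\alpha_iD_i+f^*Q_E$. Choose such an $\alpha$ for each $E$. Then
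\[
M\equiv D-B_Y\equiv\sum a_iD_i-\sum_E\operatorname{coeff}_E(B_Y)\,f^*Q_E
\]
for some $a_i$. This class is nef, and $\sum a_iD_i$ is trivial on a fixed section. Hence all the $Q_E$ vanish.

So no nonzero coefficient $s_\alpha$ has zeros. For two of them, $\log|s_\alpha/s_\beta|$ is a global pluriharmonic function on $W_{\rm reg}$. It extends to a plurisubharmonic function on the normal compact variety $W$, so it is constant. Thus $E$ is locally a product, and $(Y,B_Y)\simeq W\times_\tau(F,B_F)$.

\medskip
\noindent\emph{Step 7: Return to $X$.}
Let $\omega$ be a K\"ahler class on $X$. By Lemma~\ref{lem:flat}.(4), we have $\pi^*\omega=f^*\alpha+A$, where $A\in\mathcal D$ and $\alpha$ is the restriction of $\pi^*\omega$ to a fixed section. The classes $\alpha$ and $A|_F$ are nef, and
\[
0<\omega^n=\binom nd\,\alpha^d\,(A|_F)^m.
\]
So $A|_F$ defines a birational toric contraction $F\to F'$. Likewise, the Stein factorization of the map from the fixed section to $X$ gives a projective bimeromorphic morphism $W\to W'$. The variety $W'$ is finite over $X$, so it is K\"ahler. Since $K_W\sim_\qq0$, it is canonical and $K_{W'}\sim_\qq0$.

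The morphism $W\to W'$ is an isomorphism outside codimension two in $W'$, so $\tau$ induces a representation of $\pi_1(W'_{\rm reg})$. Both varieties have rational singularities, so $H^1(W,\rr)=H^1(W',\rr)$. By \eqref{eq:power}, $\tau$ is locally finite on $W'$. We obtain a projective bimeromorphic morphism $\pi'\colon Y\to W'\times_\tau F'$.

A curve $C$ is contracted by $\pi'$ if and only if $f^*\alpha\cdot C=A\cdot C=0$. As $f^*\alpha$ and $A$ are nef, this holds if and only if $\pi$ contracts $C$. Both morphisms have normal targets and connected projective fibers. So they have the same fibers, and $X\simeq W'\times_\tau F'$. The divisor $B$ is induced by the image of $B_F$ on $F'$.
\end{proof}

\section{The Bott-Chern complexity}

We prove three lemmas and then deduce Theorems~\ref{thm:all-d} and~\ref{thm:main}. The first lemma identifies the base of the bundle.

\begin{lemma}\label{lem:symp}
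Let $W$ be a non-projective compact K\"ahler variety with canonical singularities, $K_W\sim_\qq0$, and $h^{1,1}_\BC(W)=1$. Then $W$ is primitive symplectic. In particular, its dimension is even.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}.(3) and Kodaira's criterion, $W_{\rm reg}$ carries a nonzero holomorphic $2$-form. Let $\sigma$ be any such form. By~\cite[Theorem A]{BGL22}, $W$ has a quasi-\'etale cover $W_1$ which is a product of a torus, irreducible Calabi--Yau varieties of dimension at least three, and irreducible symplectic varieties. The pull-back of $\sigma$ is the sum of a constant form on the torus and of symplectic forms on some of the factors. Add K\"ahler forms on these factors to a suitable constant semipositive form on the torus. This gives a semipositive $(1,1)$-form on $W_1$, with local potentials, that has the same kernel as $\sigma$ over $W_{\rm reg}$.

Pull this form back to the Galois closure of $W_1\to W$, and let $\beta$ be the sum of its conjugates. Then $\beta$ is nonzero and semipositive, and it still has the same kernel as $\sigma$. Its class comes from $H^{1,1}_\BC(W)$, so it is a positive multiple of the pull-back of a K\"ahler class. Hence $\beta^{\dim W}\neq0$. As $\sigma$ has constant rank, it is symplectic.

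Two linearly independent $2$-forms would have a nonzero combination that degenerates at a given smooth point. So $\sigma$ is unique up to a scalar. If $H^1(W,\mathcal O_W)\neq0$, then the Albanese map gives a nonzero class of square zero in $H^{1,1}_\BC(W)$. This is impossible, as $\dim W\geq 2$.
\end{proof}

The other two lemmas deal with Moishezon varieties. By an lc center we mean a proper subvariety which is a log canonical center.

\begin{lemma}\label{lem:conn}
Let $(Y,B)$ be a projective dlt pair with $-(K_Y+B)$ nef. Let $G$ be a numerically trivial $\qq$-Cartier $\qq$-divisor with $\supp G\subset\supp B$. If $\supp G$ contains an lc center, then it contains every minimal lc center.
\end{lemma}

\begin{proof}
At the generic point of an lc center, the pair is log smooth and $B=\lfloor B\rfloor$. So the center lies in $\supp G$ if and only if some component of $\lfloor B\rfloor$ through it does. We argue by induction on $\dim Y$.

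Call a component $E$ of $\lfloor B\rfloor$ \emph{clean} if no lc center inside $E$ lies in $\supp G$. We claim that $E$ is clean if it contains a minimal lc center $V\not\subset\supp G$. This is clear if $V=E$. Otherwise, let $(E,B_E)$ be the dlt pair given by adjunction. For small $\epsilon$, adjunction for $B\pm\epsilon G$ gives $B_E\pm\epsilon G|_E\geq0$. So $\supp G|_E\subset\supp B_E$, and the claim follows from the induction hypothesis.

Suppose now that a minimal lc center $V$ is not contained in $\supp G$. Two components of $\lfloor B\rfloor$ that meet share a minimal lc center. So the connected component of $\lfloor B\rfloor$ through $V$ consists of clean divisors. By assumption, a component $E'$ of $\lfloor B\rfloor$ appears in $G$, and it must lie in another connected component. Changing the sign of $G$, we may assume that its coefficient is positive.

For small $\epsilon>0$, the pair $(Y,B+\epsilon G)$ is not log canonical. Its non-klt locus lies in $\lfloor B\rfloor$ and contains $V$ and $E'$, so it is disconnected. However, a projective pair with nef anti-log canonical divisor and disconnected non-klt locus is log canonical; see~\cite[Theorem 1.2]{Bir24} or~\cite[Theorem 1.1]{FS23}. This is a contradiction.
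\end{proof}

\begin{lemma}\label{lem:codim}
Let $X$ be a compact K\"ahler Moishezon variety, and let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef. Let $\Sigma$ be a decomposition with $\qq$-Cartier terms. Then every irreducible component $C$ of the locus of non-rational singularities of $X$ satisfies $\operatorname{codim}C\leq\oc(X,B;\Sigma)$.
\end{lemma}

\begin{proof}
Write $\Sigma=\sum_{j=1}^kb_jS_j$. By approximation from below, we may assume that the $b_j$ are rational. For $a\in\rr^k$, put $G_a=\sum a_jS_j$, and let $\Lambda=\{a\mid G_a\equiv0\}$. The set of $a\in\Lambda$ such that $b+a\geq0$ and $(X,B+G_a)$ is log canonical is a rational polytope. Choose a vertex $a$ at which $\sum a_j$ is maximal. Replace $B$ by $B+G_a$ and $b$ by $b+a$, and discard the terms with coefficient zero. This preserves the assumptions and does not increase the complexity.

We keep the notation $k$ and $\Lambda$ for the new decomposition. Because we chose a vertex, for each $0\neq a\in\Lambda$ the divisor $G_a$ has nonzero order along some log canonical place of $(X,B)$. Since $b_j\leq1$, we also have
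\[
s:=\dim\Lambda=k-\dim\langle\Sigma\rangle\geq n-\oc(X,B;\Sigma).
\]
It remains to show that $\dim C\geq s$.

Every component of the non-rational locus of a log canonical pair is an lc center~\cite[Theorem 1.2]{AH12}. This statement is \'etale local, so it applies to the Moishezon pair $(X,B-\Sigma)$. Thus $C$ is an lc center of $(X,B)$ not contained in $\supp\Sigma$. Let $\pi\colon(Y,B_Y)\to(X,B)$ be a dlt modification with a component $E$ of $\lfloor B_Y\rfloor$ mapping onto $C$. By Lemma~\ref{lem:basic}.(3), $Y$ is projective.

Let $V\subset E$ be a minimal lc center, and let $E,E_1,\dots,E_l$ be the components of $\lfloor B_Y\rfloor$ through $V$. By Lemma~\ref{lem:conn}, we have $V\subset\supp\pi^*G_a$ for every nonzero rational $a\in\Lambda$. As $\ord_EG_a=0$, the map
\[
\Lambda\to\rr^l,\qquad a\mapsto(\ord_{E_i}G_a)_i,
\]
is injective.

Take a general point $y\in V$ and a basis of $\Lambda$ for which the $G_a$ are Cartier. Let $h_1,\dots,h_s$ be their local equations at $\pi(y)$. Near $y$, the functions $\pi^*h_j|_E$ are units times monomials in the equations of the $E_i$, with linearly independent exponents. So the wedge product of their logarithmic differentials is nonzero on $E$. These functions are pulled back from $C$, hence $\dim C\geq s$.
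\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-d}]
Part (3) follows from Lemma~\ref{lem:basic}.(3), Lemma~\ref{lem:codim}, and \eqref{eq:plusone}.

Assume that $X$ is not Moishezon. The MRC fibration has a projective model, so its base is not Moishezon, and $d\geq2$. By \eqref{eq:plusone} and Theorem~\ref{thm:fine}, we have $c_\BC(X,B)\geq d+1$.

Suppose that $c_\BC(X,B;\Sigma)<d+2$ for a decomposition with $\qq$-Cartier terms. Then $\oc(X,B;\Sigma)<d+1$, so $(X,B)\simeq W\times_\tau(F,B_F)$ as in Theorem~\ref{thm:fine}, and $W$ is not projective. By \eqref{eq:add} and Theorem~\ref{thm:bmsz}, the $\qq$-Cartier terms of $\Sigma_F$ span ${\rm Cl}(F)_\qq$. So $F$ is $\qq$-factorial, and all the components of $B$ are $\qq$-Cartier. Lemma~\ref{lem:flat}.(4) gives
\begin{equation}\label{eq:formula}
c_\BC(X,B)=d+h^{1,1}_\BC(W)+\bigl(\dim F+\rho(F)-|B|\bigr).
\end{equation}
The last summand is non-negative by Theorem~\ref{thm:bmsz}. Hence it is less than one, and $h^{1,1}_\BC(W)=1$. By Lemma~\ref{lem:symp}, $W$ is primitive symplectic. In particular $H^1(W,\rr)=0$, so $\tau$ has finite image $G$ by \eqref{eq:power}. The associated $G$-cover $\wt W\to W$ gives \eqref{eq:quot}.

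Conversely, a quotient as in (2) is a flat toric bundle over $W$, and \eqref{eq:formula} shows that $c_\BC(X,B)<d+2$. This proves (2). It also shows that $c_\BC(X,B)\geq d+2$ when $d$ is odd, which gives the inequality in (1). The cases of equality are provided by Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X$ is normal, (1) follows from parts (1) and (3) of Theorem~\ref{thm:all-d}.

For (2), suppose that $c_\BC(X,B)<4$. Under each of the three assumptions, $X$ is not Moishezon, by Lemma~\ref{lem:basic}.(3) and Theorem~\ref{thm:all-d}.(3). So $d=2$, and Theorem~\ref{thm:all-d}.(2) applies. A primitive symplectic surface is a K3 surface with Du Val singularities, and $h^{1,1}_\BC$ equals $20$ minus their total Milnor number. This gives (c). The converse and the value of $c_\BC(X,B)$ follow from \eqref{eq:formula}.
\end{proof}

\section{Examples}

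The examples below show that the group $G$ is needed, that the bounds are optimal, and that Moishezon exceptions exist.

\begin{example}\label{ex:k3}
Two K3 surfaces as in Theorem~\ref{thm:main} are constructed in~\cite[\S5]{HMY25}. Others arise from the quaternionic tori studied by Fujiki~\cite{Fuj88}. Let $A$ be the quotient of the quaternions by the lattice $\mathbb Z\langle1,i,j,k\rangle$. Give it the complex structure defined by right multiplication by a unit imaginary quaternion that is not proportional to a rational one. The quaternion group $Q_8$ acts on the left, and $W=A/Q_8$ is a K3 surface with Du Val singularities. The space $H^2(A,\rr)^{Q_8}$ has dimension three, and its $(1,1)$-part is an irrational line. So $W$ is not projective and $h^{1,1}_\BC(W)=1$.

Let $\wt W=A/\langle i\rangle$, and let $G=Q_8/\langle i\rangle$ act on $\pp^1$ by $t\mapsto-t$. The MRC fibration of $X=(\wt W\times\pp^1)/G$ has a multiple fiber over the origin, so it is not a product. The boundary $B_F=[0]+[\infty]$ gives $c_\BC(X,B)=3$. The boundary $B_F=[\infty]+\frac12[1]+\frac12[-1]$ gives $c_\BC(X,B)=7/2$.
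\end{example}

\begin{example}\label{ex:sharp}
Let $W_k$ be the $k$-th symmetric power of the surface $W$ above. It is a primitive symplectic variety of dimension $2k$ which is not Moishezon, and $h^{1,1}_\BC(W_k)=1$. Let $E$ be an elliptic curve. With the toric boundary of $\pp^m$, the varieties $W_k\times\pp^m$ and $W_k\times E\times\pp^m$ have
\[
(d,c_\BC)=(2k,2k+1)\quad\text{and}\quad(d,c_\BC)=(2k+1,2k+3),
\]
respectively. So Theorem~\ref{thm:all-d}.(1) is optimal.

Now let $Q$ be a smooth quadric threefold, with three general hyperplane sections as boundary. Then $W_k\times Q$ has $c_\BC=d+2$ and $\oc=d+1$, and the fiber $Q$ of its MRC fibration is not toric. Thus the strict inequalities in Theorems~\ref{thm:main}, \ref{thm:all-d}, and~\ref{thm:fine} cannot be relaxed.
\end{example}

\begin{example}\label{ex:moi}
Singular K\"ahler Moishezon spaces need not be projective, as Moishezon showed (see the introduction of~\cite{Nam02}). We construct one of Bott-Chern complexity three, using the classical obstruction given by a non-torsion line bundle (cf.~\cite{Gra62}).

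Let $L$ be a non-torsion line bundle of degree zero on an elliptic curve $E$. The surface $\pp(\mathcal O_E\oplus L)$ has two disjoint sections with normal bundles $L^{\pm1}$. Let $Y$ be the blow-up of the two points where they meet one fiber. Denote by $C_0,C_\infty,\Phi$ the strict transforms of the sections and the fiber, and by $e_0,e_\infty$ the exceptional curves. The curves $C_0,C_\infty,\Phi$ are disjoint, with self-intersections $-1,-1,-2$. Let $Y\to X$ be their contraction. Since $K_Y+C_0+C_\infty\sim0$, the surface $X$ is log canonical and $K_X\sim0$.

Put $N=C_0+C_\infty+\Phi$ and $H=N+e_0+e_\infty$. The class of $H$ spans the orthogonal complement of the three contracted curves in $H^{1,1}(Y,\rr)$. So $h^{1,1}_\BC(X)\leq1$ by Lemma~\ref{lem:basic}.(1). If $X$ were projective, an ample line bundle would pull back to $\mathcal O_Y(kH)\otimes P$, with $k>0$ and $P\in{\rm Pic}^0(E)$. Its restrictions $L^{\pm k}\otimes P$ to $C_0$ and $C_\infty$ would both be trivial, which is impossible.

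It remains to check that $X$ is K\"ahler. By Nakai's criterion, $H-\frac14N$ is ample. Let $\omega$ be a K\"ahler form in its class. The divisor $H$ is numerically equivalent to each of
\[
2(C_\infty+e_\infty)+\Phi,\qquad 2(C_0+e_0)+\Phi,\qquad C_0+C_\infty+(\text{a general fiber}).
\]
These are disjoint from $C_0$, $C_\infty$, and $\Phi$, respectively. By the $\partial\overline\partial$-lemma, the current $\omega+\frac14[N]$ therefore has a potential $\varphi$ on a neighborhood of each contracted curve. On a punctured neighborhood of the corresponding point of $X$, the function $\varphi$ is smooth and strictly plurisubharmonic, and it tends to $-\infty$ at the point. Replace it by a regularized maximum of $\varphi$ and $\|z\|^2-c$, where $z$ is a local embedding and $c\gg0$. This produces a K\"ahler form on $X$.

Thus $X$ is K\"ahler and not projective, $c_\BC(X,0)=3$, and the base of its MRC fibration is the curve $E$.
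\end{example}

\end{document}
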